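\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem*{standing}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\hy}{\mathrm{hy}}
\newcommand{\nt}{\mathrm{ne}}

\begin{document}
\title[Flat solenoids]{Canonical symbolic dynamics for\\
flat solenoids of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Yi's canonical shift of finite type covers from $1$-solenoids to
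flat solenoids of any dimension with diagonalizable expansion, including
substitution tiling spaces, and we find the exact obstruction to their
existence.
\end{abstract}
\maketitle

\section{Introduction}

The generalized $n$-solenoids of Williams (\cite{w1,w2}) are inverse limits
of expanding immersions of branched $n$-manifolds. For $n=1$, Yi
(\cite[\S5]{yi}) attached to each finite union $\mathcal O$ of periodic
orbits a mixing shift of finite type (SFT) cover, to which every conjugacy
respecting $\mathcal O$ lifts uniquely. Yi asked whether this can be done in
higher dimensions.

Here we treat \emph{flat} solenoids, whose leaves are the orbits of an
action of $\R^n$ expanded by a linear map $A$. Oriented $1$-solenoids and
substitution tiling spaces are flat. We assume that $A$ is diagonalizable
over $\mathbb C$, or only that it is so at the eigenvalues having a Galois
conjugate of modulus one. Conjugacies are arbitrary homeomorphisms and need
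not respect the flat structure.

We prove that Yi's theorem then holds in every dimension, with no marked
orbits, unless $A$ has an eigenvalue of one of two exceptional arithmetic
types. When there is such an eigenvalue, we give a necessary and sufficient
condition on the action of the automorphism group on the corresponding part
of $H^1(X;\Q)$ (Theorem \ref{main}). If $A$ is a similarity, only the linear
forms on $\R^n$ with rational cohomology class matter (Theorem \ref{sim}).
So every self-similar tiling space with $A=\lambda I$ and $\lambda$
irrational has a canonical SFT cover, and so does every $1$-solenoid. On the
other hand, in each dimension $n\ge2$ there are solenoids with no canonical
SFT cover, whatever $\mathcal O$ is.

Apart from \cite{yi}, the closest constructions are the canonical covers of
sofic shifts (\cite{kr}) and of finitely presented systems (\cite{fr,fi}).
The latter produce Smale spaces rather than SFTs. Most of our work is a
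rigidity theorem for the automorphisms of a flat solenoid. It is related to
Kwapisz's linearization of homeomorphisms of tiling spaces (\cite{kw}), to
the Cobham theorems of \cite{cd,chs}, and to the rigidity of commuting group
automorphisms (\cite{be,el}). Our spaces are in general not groups, and the
automorphisms are not assumed to commute with one another. Unlike Yi, we do
not give an algorithm for the cover. We leave open the solenoids which are
not flat, and the Jordan blocks excluded above.

The paper is organized as follows. In section 2 we give the axioms, and show
that any SFT cover to which the automorphisms lift can be improved to a
canonical one. In section 3 we study the hyperbolic part of the cohomology
through maps to compact groups. In section 4 we change the flat structure so
that the automorphisms become affine, and treat the remaining cohomology
with spectral measures. In section 5 we construct the covers and give
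examples.

\section{Flat solenoids and their SFT covers}

We refer to \cite{p2} for Smale spaces and their brackets $[x,y]$.
Equivariant maps preserve brackets of close points. A closed invariant set
which contains the brackets of its close points is a Smale space, and a
totally disconnected Smale space is an SFT.

Let $E=\R^n$. We call $(X,f)$ a {\bf flat $n$-solenoid} if the following
hold.
\begin{enumerate}
\item[Axiom 1.] ({\it Presentation}) $(X,f)$ is a mixing Smale space, and is
the inverse limit of a self-map of a finite complex.
\item[Axiom 2.] ({\it Expansion}) $E$ acts continuously on $X$, the orbits
(or \emph{leaves}) are the unstable sets, and $f(x+v)=f(x)+Av$ for an
expanding linear map $A$.
\item[Axiom 3.] ({\it Flatness}) For each $x$ there are a totally
disconnected neighborhood $C$ of $x$ in its local stable set and a ball
$B\subset E$ about $0$, such that $(y,v)\mapsto y+v$ identifies $C\times B$
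with a neighborhood of $x$ and each $C+v$ lies in a local stable set.
\end{enumerate}
The action is then free and minimal, and $X$ is connected.

\begin{examples}
A mixing Williams solenoid is flat if its branched manifold has charts
related by translations, in which the map has derivative $A$. This includes
the inverse limits of expanding toral endomorphisms, and the primitive
aperiodic substitution tiling spaces with finite local complexity
(\cite{ap}). Oriented $1$-solenoids are flat for the constant slope metric
of \cite[6.2]{w1} and \cite[Appendix B]{yi}.
\end{examples}

Write $\Aut(X)$ for the group of homeomorphisms commuting with $f$. An
{\bf SFT cover} is a factor map $\pi\colon\Sigma\to X$ from any SFT; it may
be reducible or infinite-to-one. A {\bf lift} of $g\in\Aut(X)$ is a
$\tilde g\in\Aut(\Sigma)$ with $\pi\tilde g=g\pi$.

\begin{definition}
An SFT cover is {\bf canonical} if it is mixing, it is one-to-one over a
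residual set, and every automorphism of $X$ has a unique lift.
\end{definition}

Transporting one such cover to all systems conjugate to $X$ gives a family
of covers to which every conjugacy lifts uniquely, as in \cite{yi}.

\begin{proposition}\label{cover}
Let $(X,f)$ be a mixing Smale space. Suppose that every element of a finite
index subgroup of $\Aut(X)$ lifts to one SFT cover of $(X,f^k)$, for some
$k\ge1$. Then $(X,f)$ has a canonical SFT cover.
\end{proposition}
\begin{proof}
A tower of height $k$ gives a cover $\pi$ of $(X,f)$ with the same property.
Taking the disjoint union of the covers $g_i\pi$ over coset representatives
$g_i$, we may assume that all of $\Aut(X)$ lifts to $\pi\colon\Sigma\to X$.
Recode so that $\Sigma$ is one-step and the sets $T_a=\pi[a]$ are small. For
an allowed word $w=w_0\cdots w_l$,
\[
\pi[w]=\textstyle\bigcap_j f^{-j}T_{w_j}.
\]
Indeed, a point on the right has a preimage with $w_0$ at time $0$ and one
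with $w_l$ at time $l$. Joining the past of the first to the future of the
second through $w$ gives another preimage, by expansiveness. So the Boolean
algebra generated by the $f^jT_a$ contains the images of all clopen sets,
and is $\Aut(X)$-invariant.

Let $X_0$ be the residual set of doubly transitive points which lie on the
boundary of no member of this algebra. Put $I(x)_j=\{a\mid f^jx\in T_a\}$,
and let $S$ be the closure of $I(X_0)$. Since $I$ is continuous at the
points of $X_0$, $S$ is a mixing subshift, its natural map to $X$ is
one-to-one over $X_0$, and $I(x)$ is doubly transitive for $x\in X_0$. The
automorphisms of $X$ act on $S$ by sliding block codes.

We show that $S$ is sofic. Let $\rho\colon\Omega\to X$ come from a fine
Markov partition, and write $a\approx b$ if $T_a$ meets $\rho[b]$. For
$\omega\in\Omega$, let $P_j$ be the set of last symbols of the paths
$(a_i)_{i\le j}$ of $\Sigma$ with all $a_i\approx\omega_i$. Let $Q_j$ be the
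set of first symbols of such paths $(a_i)_{i\ge j}$. Then
$I(\rho\omega)_j=P_j\cap Q_j$. Also $(P_j,\omega_{j+1})$ determines
$P_{j+1}$, and $(Q_j,\omega_{j-1})$ determines $Q_{j-1}$. By upper
semicontinuity, $(P_0,Q_0)$ is constant on a cylinder $e$ around a point
minimizing $|P_0|+|Q_0|$. Recode so that $e$ is a symbol.

Consider the SFT of triples $(\omega,P,Q)$ which obey the two recursions and
take this constant value at $e$. A loop at $e$ in this SFT is determined by
its $\Omega$-coordinate. So a doubly transitive $\omega\in\rho^{-1}X_0$
lifts to a transitive point of an irreducible component, and $S$ is the
image of that component.

The right Fischer cover of $S$ is a mixing SFT, it is one-to-one over doubly
transitive points, and automorphisms of $S$ lift to it (\cite{kr}). Its map
to $X$ is one-to-one over $X_0$, whose preimage is dense. Hence lifts are
unique.
\end{proof}

\subsection*{Cohomology}
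Write $g\xi$ for $g^*\xi$ in \v Cech cohomology, and put $t=f^*$ and
$\Lambda=\Z[t^{\pm1}]$. The group $H^1(X;\Z)$ consists of the homotopy
classes of maps to $\T=\R/\Z$. By Axiom 1 it is torsion-free, finitely
generated over $\Lambda$, and killed by a monic polynomial in $t$.

Call a function or leafwise form on $X$ \emph{smooth} if it is $C^\infty$
along leaves and constant on all small enough local stable sets. Smooth
forms compute $H^*(X;\R)$ (\cite{kp}). The constant forms give a subspace
$E^*\subset H^1(X;\R)$, on which $t=A^T$.

\begin{definition}
An algebraic integer $\alpha$ is {\bf exceptional} if
\begin{enumerate}
\item[(I)] all its conjugates lie outside the unit circle, or
\item[(II)] a positive power of $1/\alpha$ is conjugate to a Pisot unit
whose field has unit rank at least two.
\end{enumerate}
\end{definition}

Let $q_A$ be the minimal polynomial of $A$ over $\Q$, and put
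\[
V=\ker q_A(t)=V^{\ex}\oplus V^{\hy}\oplus V^{\nt}\subset H^1(X;\Q).
\]
Here $V^{\ex}$ is the sum of the primary components with exceptional
eigenvalues, $V^{\nt}$ the sum of those having an eigenvalue of modulus one,
and $V^{\hy}$ the sum of the others. These spaces are $\Aut(X)$-invariant,
$E^*\subset V_\R$, and no eigenvalue of $t$ on $V$ is a root of unity.

\begin{definition}
Let a group $G$ act on a rational vector space, with $t\in G$ central. A
vector $\xi$ is {\bf cyclic} if $G\xi$ is a finite union of $t$-orbits. The
space is {\bf tame} if it is spanned by cyclic vectors together with vectors
whose $G$-orbits lie in finitely many lines.
\end{definition}

A \emph{reduction} replaces $f$ by a positive power, and $G$ by a finite
index subgroup containing that power. We keep $V$ and its summands fixed.
Reductions do not affect cyclicity or tameness. Each periodic point has a
finite $\Aut(X)$-orbit, so we can make the following assumption.

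\begin{standing}
$X$ is a flat solenoid, $G$ is obtained from $\Aut(X)$ by a reduction, and
$G$ fixes a point $p$.
\end{standing}

For a homomorphism $\chi\colon G\to\Z$ with $\chi(f)=1$, put
\[
V_\chi=\{\xi\in V\mid g\xi=t^{\chi(g)}\xi\text{ for all }g\in G\}.
\]

\begin{lemma}\label{tame}
Let $V'\subset V$ be tame. After a reduction, $G$ acts on $V'$ through an
abelian group, and each primary component of this action either lies in some
$V_\chi$ or is acted on by positive rational scalars. In particular,
invariant subspaces of $V'$ are tame.
\end{lemma}
\begin{proof}
Take a basis of vectors of the two kinds. After a reduction, each lies in a
$V_\chi$ or is multiplied by positive scalars. A joint eigenvalue determines
the scalars. It also determines $\chi$, as no eigenvalue of $t$ is a root of
unity. Finally, an invariant line which shares a joint eigenvalue with
$V_\chi$ lies in $V_\chi$.
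\end{proof}

\section{Algebraic factors}

Let $M$ be a finitely generated $\Lambda$-module which is torsion-free as a
group. Suppose that it is killed by a monic $q\in\Z[t]$ with $q(0)\ne0$ and
no root on the unit circle. Let $G$ act on $M$, with $f$ acting as $t$.

The dual group $Y=\widehat M$ is a Smale space. It is locally isomorphic to
$Y^u\times Y^s$, where $Y^u$ and $Y^s$ are the unstable and stable sets of
$0$ with their locally compact topologies. The group $Y^u$ is the real
vector space dual to the expanding part of $M_\R$. The group $Y^s$ is the
product of the real dual of the contracting part and a totally disconnected
group, which is trivial exactly when $\det t=\pm1$. See \cite{sc} for
background. We call elements of these real vector spaces \emph{real
vectors}.

The first lemma is the geometric realization of \cite{bg}, which goes back
to Franks.

\begin{lemma}\label{real}
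If $M\subset H^1(X;\Z)$, there is a $G$-equivariant map $h\colon X\to Y$
such that $\xi\circ h$ has class $\xi$ for each $\xi\in M$.
\end{lemma}
\begin{proof}
Composition with $f$ is an invertible isometry of the space of real
continuous functions vanishing at $p$. So $q(f^*)$ is invertible there. If
$F\colon X\to\T$ has class $\xi$, then $q(f^*)F$ is null-homotopic. Hence
there is a unique $F_\xi$ of class $\xi$ with $F_\xi(p)=0$ and
$q(f^*)F_\xi=0$. By uniqueness, $\xi\mapsto F_\xi$ is additive and
equivariant. Put $h(x)(\xi)=F_\xi(x)$.
\end{proof}

\begin{lemma}\label{digits}
Let $W$ be a $t$-invariant subspace of $W'=(\Q[t]/q)^r$, and let $G$ act on
$W$ with $f$ acting as $t$. Let $\xi\in W$, and let $D\subset W'$ be finite.
Suppose that every element of $G\xi$ is a sum of at most $N$ terms $t^jd$,
with $j\in\Z$ and $d\in D$. Then $\xi$ is a sum of cyclic vectors of $W$.
\end{lemma}
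\begin{proof}
Say that a sequence has \emph{profile} $(z_1,\dots,z_l)$, with all
$z_i\ne0$, if its $k$th term is $\sum_i t^{j_i(k)}z_i$, where
$j_i(k)-j_{i+1}(k)\to\infty$.

If the sequence lies in a $t$-invariant subspace, so does each $z_i$. For
modulo that subspace, $z_1=-\sum_{i>1}t^{j_i(k)-j_1(k)}z_i$ has zero
expanding component. It is then zero by Kronecker's theorem, and we continue
by induction. Applying this to the zero subspace shows that two profiles of
one sequence agree, up to multiplying their entries by powers of $t$.

Call a vector \emph{short} if it is a sum of at most $N$ terms $t^jd$. A
sequence of short vectors has a subsequence with a profile having at most
$N$ entries, all short. Choose a sequence $g_k\xi$ with a profile
$(z_1,\dots,z_l)$ of greatest possible length. Then $z_i\in W$. For $g\in
G$, $(gz_i)$ is a profile of $gg_k\xi$, so all the $gz_i$ are short.

Suppose that some $z_i$ is not cyclic. Choose $g'_s$ such that the $g'_sz_i$
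lie in distinct $t$-orbits. Along a subsequence, each of $g'_sz_1,\dots,
g'_sz_l$ has a nonempty profile, and the $i$th has length at least two. If
$k(s)$ grows fast enough, then $g'_sg_{k(s)}\xi$ has a profile longer than
$l$, a contradiction. So $g_1\xi$ is a sum of cyclic vectors, and so is
$\xi$.
\end{proof}

A {\bf Markov set} is the image in $Y$ of a mixing SFT, under a continuous
map which takes the shift to a positive power of $f$. The next proof bounds
Fourier coefficients by counting digits, an idea used by Senge and Straus
(\cite{ss}).

\begin{proposition}\label{markov}
Let $K$ be a $G$-invariant Markov set, and let $N\subset M$ consist of the
characters constant on $K$. Then $M/N$ is torsion-free. Moreover $K+y=K$
whenever $y$ annihilates all characters whose image in $(M/N)_\Q$ is a sum
of cyclic vectors.
\end{proposition}
\begin{proof}
An expansive factor of an SFT has Markov partitions (\cite{fr}). So after a
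reduction, $K$ has a finite-to-one mixing SFT cover $\pi\colon\Omega\to K$.
The image $\nu$ of the Parry measure is the unique measure of maximal
entropy on $K$. It is $G$-invariant and has full support.

A \emph{flip} is a pair of words $u,u'$ of equal length, with a long common
prefix and a long common suffix. Replacing $u$ by $u'$ at time $j$ changes
$\pi\omega$ by $f^{-j}z$, where the point $z$ is homoclinic to $0$ and
depends only on the flip. Indeed, the difference of the changes in two
contexts has its whole orbit near $0$, and so vanishes.

Fix a flip, and let $\epsilon$ be less than the reciprocal of the sum of the
absolute values of the coefficients of $q$. For $\xi\in M$, lift
$\xi(f^jz)$ to $a_j\in[-\frac12,\frac12)$. The series
$q(t)\sum_j a_jt^{-j}$ has bounded integer coefficients. They vanish except
near the finitely many places where $|a_j|\ge\epsilon$. Its class modulo $q$
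defines a $\Lambda$-homomorphism $e_z\colon M\to\Lambda/q$. No nonzero
bounded real sequence is killed by $q$. So $e_z(\xi)=0$ exactly when $\xi$
vanishes on the orbit of $z$.

Homoclinic classes are dense in $\Omega$, so the kernels of the $e_z$
intersect in $N$. As $\Lambda/q$ is torsion-free and $M$ has finite rank,
finitely many flips give an embedding $M/N\to(\Lambda/q)^r$.

For each flip there are $l$ and $\delta>0$ such that, along any $l$-separated
set $J$ of times, $u$ or $u'$ occurs at each time with probability at least
$\delta$, given the blocks at the earlier times. The exchanges of $u$ and
$u'$ at these times commute and preserve the Parry measure. Suppose
$|a_{-j}|\ge\epsilon$ for $j\in J$. Averaging over the exchanges gives
\[
|\hat\nu(\xi)|\le(1-\delta+\delta\cos\pi\epsilon)^{|J|}.
\]
Now let $\hat\nu(\xi)\ne0$. Since $\hat\nu(g\xi)=\hat\nu(\xi)$, each
$e_z(g\xi)$ is a sum of boundedly many terms $\pm t^j$, uniformly in $g$. By
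Lemma \ref{digits}, the image of $\xi$ is a sum of cyclic vectors. Thus
$\nu$ is invariant under translation by $y$.
\end{proof}

We apply this to the boundaries which appear when a totally disconnected set
is mapped onto a line.

\begin{proposition}\label{wall}
Let $*$ be $u$ or $s$. Let $G$ act on a mixing Smale space $(Z,f)$ whose
local $*$-sets are totally disconnected. Let $h\colon Z\to Y$ be continuous
and equivariant, with no nonzero character constant on $K=h(Z)$. Suppose
that a real vector $v\ne0$ in $Y^*$ annihilates the cyclic vectors of
$M_\Q$. Then after a reduction there is a $G$-invariant $N\subset M$ with
$v(N)\ne0$ and $\widehat N^*\cong\R$.
\end{proposition}
\begin{proof}
We treat $*=u$; for $*=s$ reverse time. Let $H$ be the space of real vectors
of $Y^u$ which annihilate the cyclic vectors. By Proposition \ref{markov},
$K+H=K$. For $T\subset Y$, let $\Int_HT$ be the set of $y$ such that
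$y+v'\in T$ for all small $v'\in H$.

There is an irreducible SFT cover $\rho\colon\Omega\to Z$ which maps each
unstable set homeomorphically onto an unstable set
(\cite[Corollary 1.3]{p1}, \cite[\S2.5]{p2}; see also \cite[\S4]{wi}). After
a reduction, $\Omega$ is mixing. Put $\pi=h\rho$, and recode so that
$\Omega$ is one-step and the $\pi[a]$ are small. They are then product sets
in the local coordinates $Y^u\times Y^s$.

Let $U_j(\omega)$ be the set of sequences agreeing with $\omega$ up to time
$j$. For $w=\omega_0\cdots\omega_j$ put $T_w=\pi U_j(\omega)$. Thus $f^jT_w$
is an unstable slice of $\pi[w_j]$. Call $w$ \emph{inner} if
$T_w\subset\Int_HT_{w_0}$. This does not depend on the past of $\omega$, and
a word with an inner subword is inner.

\subsubsection*{Step 1} A finite automaton recognizes the inner words.

As in the constructions of \cite{fr,fi}, we record neighbors. Consider the
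words $w'$ of the same length as $w$ such that $w'_0=w_0$ and $\pi[w'_i]$
meets $\pi[w_i]$ for all $i$. Let the state of $w$ consist of $w_j$ and the
set of their last symbols. The state and the next symbol determine the next
state. The union of these $T_{w'}$, formed with the past of $\omega$, is a
neighborhood of $T_w$ in $T_{w_0}$. The sets $f^jT_{w'}$ are the slices of
the $\pi[w'_j]$ by a single local unstable set. So the state determines
whether $w$ is inner.

\subsubsection*{Step 2} There are finitely many Markov sets
$K_i\subsetneq K$, permuted by $G$, such that
$\pi\omega\in\bigcup_i(K_i+Y^s)$ whenever no word $\omega_0\cdots\omega_j$
is inner.

Let $B$ be the subshift with no inner words. Then $\omega\notin B$ if and
only if $\pi U'\subset\Int_H\pi U$ for some compact neighborhoods $U',U$ of
$\omega$ in its unstable set. This is a $G$-invariant property of
$\rho\omega$, so $\pi B$ is $G$-invariant. A point of $K$ lying on the
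relative boundary of no $\pi[a]$ is not in $\pi B$, because $K+H=K$. So
$\pi B\ne K$.

Keep the reachable states of the automaton which are not inner. After
replacing $f$ by a power, the cyclic classes of the irreducible components
of this graph give finitely many Markov sets in $\pi B$. Every infinite path
eventually stays in one component, which gives the assertion about
$\pi\omega$. It also shows that the maximal ones among these sets are the
maximal forward limit sets of points of $\pi B$. These are permuted by $G$,
and we take them as the $K_i$. After a reduction, $G$ preserves each of
them.

\subsubsection*{Step 3} Find $N$.

Fix $U=U_0(\omega)$. A ray in direction $v$ from a point of $\pi U$ has a
last point in the compact set $\pi U$, and this point is not in
$\Int_H\pi U$. So $\pi U\subset\bigcup_i(K_i+Y^s+\R v)$. By Baire's theorem
there are a cylinder $U'\subset U$, an index $i$, a compact $C\subset Y^s$
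and $r>0$ with
\begin{equation}\label{baire}
\pi U'\subset K_i+C+[-r,r]v.
\end{equation}
The set $U'$ contains a point with dense forward orbit, and $K_i\ne K$.
Hence $K_i+\R v\ne K_i$. By Proposition \ref{markov}, the group $N$ of
characters constant on $K_i$ is nonzero.

Denote projection to $\bar Y=\widehat N$ by a bar, so that $\bar K_i$ is a
point. Compact parts of a stable and an unstable set meet in finitely many
points. So by \eqref{baire}, after shrinking $U'$, the set $\bar\pi U'$ lies
in a coset of $\R\bar v$. Every symbol occurs in $U'$ at every large time
$j$. Hence the unstable slices of all the $\bar\pi[a]$ are parallel to
$f^j\bar v$ for all large $j$. They are not all points, since unstable sets
are dense in $\Omega$ and $\bar K$ is not a point. Thus $\bar v\ne0$, the
line $\R\bar v$ is $f$-invariant, and $\bar K$ lies in a coset of its
closure.

No nonzero character is constant on $\bar K$, so $\R\bar v$ is dense in
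$\bar Y$. As $\bar K+\R\bar v=\bar K$, we get $\bar K=\bar Y$. Then some
$\bar\pi[a]$ has interior. So $\R\bar v$ is open in $\bar Y^u$, and being
invariant it equals $\bar Y^u$.
\end{proof}

\begin{proposition}\label{hyp}
The space $V^{\hy}$ is spanned by cyclic vectors. If $X$ has a canonical SFT
cover, then $V^{\ex}$ is tame.
\end{proposition}
\begin{proof}
Consider an $N$ given by Proposition \ref{wall}. Every nonzero subquotient
of $N_\Q$ contributes to $\widehat N^*$. So $N_\Q$ is irreducible under
every power of $t$. It is therefore a number field, on which $G$ acts by
multiplications. If $*=s$, then $t$ is a unit with exactly one conjugate
inside the unit circle, $N$ is a lattice, and $G$ acts by units. The unit
rank is at least two, since otherwise all vectors of $N$ would be cyclic. So
for $*=s$ the eigenvalues on $N$ are of type (II), and $N$ has rank at least
three.

Suppose that the cyclic vectors span a proper subspace of $V^{\hy}$. The
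quotient has an eigenvalue inside the unit circle, so a real stable vector
$v\ne0$ annihilates them. Apply Lemma \ref{real} and Proposition \ref{wall}
with $M=V^{\hy}\cap H^1(X;\Z)$ and $Z=X$. We get an exceptional eigenvalue
on $V^{\hy}$, which is impossible.

Now let $Z$ be a canonical cover and $M=V^{\ex}\cap H^1(X;\Z)$. If $V^{\ex}$
is not tame, a real unstable vector $v\ne0$ annihilates all cyclic vectors
and all rational lines with finite orbit. We get $N$ with
$\widehat N^u\cong\R$. It has rank at least two and, by irreducibility, no
nonzero cyclic vector. So it has a contracting eigenvalue, and Proposition
\ref{wall} applies to $N$ with $*=s$. By irreducibility, $N$ then has one
expanding and one contracting eigenvalue, and rank at least three. This is a
contradiction.
\end{proof}

\section{Cocycles along the leaves}

Let $\mu$ be the measure of maximal entropy of $X$. It has full support, is
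preserved by $G$, and is the unique $E$-invariant probability measure
(\cite{bm}). Let $\phi,\phi'$ be smooth with $\int\phi\,d\mu=0$, and let
$\psi\in C_c^\infty(E)$. The Ruelle--Perron--Frobenius theorem for a Markov
partition (\cite{bo}) shows that
\begin{equation}\label{mix}
\int(\phi\circ f^k)\phi'\,d\mu
\quad\text{and}\quad
\sup_x\Bigl|\int_E\phi(f^k(x+v))\psi(v)\,dv\Bigr|
\end{equation}
tend to $0$ exponentially as $k\to\infty$.

A \emph{cocycle} is a continuous function on $X\times E$ with
$c(x,v+v')=c(x,v)+c(x+v,v')$. By unique ergodicity,
\begin{equation}\label{mean}
c(x,v)=m(c)v+o(|v|)\quad\text{uniformly in }x,
\qquad m(c)v=\int c(x,v)\,d\mu.
\end{equation}
A cocycle \emph{represents} $w\in H^1(X;\R)$ if it differs from the leafwise
integral of a smooth form of class $w$ by a coboundary
$\phi(x+v)-\phi(x)$, with $\phi$ continuous. The real increments of a map
$F\colon X\to\T$ along leaves form a cocycle $c_F$ representing its class.

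For $g\in G$ write $g(x+v)=gx+\gamma_g(x,v)$ and $L_g=m(\gamma_g)$. We call
$G$ {\bf affine} if always $\gamma_g(x,v)=L_gv$. If $c$ represents $w$, then
$g^*c(x,v)=c(gx,\gamma_g(x,v))$ represents $gw$. So the means define a map
$m\colon V_\R\to E^*$, the Ruelle--Sullivan map of \cite{kp}. It is the
identity on $E^*$, and $m(gw)=L_g^Tm(w)$ by \eqref{mean}.

Write $V_\R=V^+\oplus V^0\oplus V^-$ for the expanding, neutral and
contracting parts. Choose smooth closed forms $\eta_w$ of class $w$, linear
in $w$. Define smooth functions of mean zero by
\[
f^*\eta_w-\eta_{tw}=d\phi_w,\qquad \phi^j_w=\phi_{t^{-j-1}w}\circ f^j.
\]
For $w\in V^0\oplus V^-$, telescoping gives $\eta_w=\sum_{j<0}d\phi_w^j$. In
particular the zero cocycle represents every $w\in V^-$. For
$w\in V^+\oplus V^0$ put
\[
D_w=\lim_{k\to\infty}(f^k)^*\eta_{t^{-k}w}=\eta_w+\sum_{j\ge0}d\phi^j_w.
\]
By \eqref{mix}, this defines on the leaf through $x$ a closed $1$-form
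$D_w(x)$ on $E$ with distribution coefficients, continuous in $x$. If
$\int\psi=1$, the convolution $D_w*\psi$ is a smooth form of class $w$. So
$D_w\ne0$ for $w\ne0$.

By \eqref{mix}, $D_w$ does not depend on the choice of $\eta$. Hence
$g^*D_w=D_{gw}$ when $G$ is affine. For $w\in V^+$ the series
$\sum_{j\ge0}\phi_w^j$ converges uniformly, so $D_w$ integrates to a cocycle
$c_w$. This is the limit of $(f^k)^*c'_{t^{-k}w}$ for any linear choice of
representing cocycles $c'$. Hence $g^*c_w=c_{gw}$ even if $G$ is not affine.

\begin{lemma}\label{norm}
If $q_A$ has no repeated root on the unit circle, then $V^{\nt}_\R$ is a
semisimple $G$-module.
\end{lemma}
\begin{proof}
The powers of $t$ are bounded on $V^0$. For $w\in V^0$ put
\[
S_k(w)=\sum_{0\le j<k}\phi_w^j,\qquad
\|w\|=\limsup_k k^{-1/2}\|S_k(w)\|_{L^2(\mu)}.
\]
This is finite by \eqref{mix}. We may form $S_k$ from any linear choice of
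representing cocycles, and a change of choice alters it by a bounded
telescoping sum. Pulling a choice back by $g$ shows that $\|gw\|=\|w\|$.

Let $w\ne0$, and let $a_w(x)$ be a primitive of $D_w(x)$. Choose a test
function $\psi$ of integral zero such that
$\Psi_w(x)=\langle a_w(x),\psi\rangle$ is not identically zero. Put
$\Phi_w(x)=\int\Psi_w(x-v)\psi(v)\,dv$, a smooth function of mean zero.
Since $D_w=\sum_{j\in\Z}d\phi_w^j$, we have
$\|\Psi_w\|_2^2=\sum_{j\in\Z}\langle\phi^j_w,\Phi_w\rangle$. With the same
$\psi$ for all vectors, \eqref{mix} gives
\[
\Bigl\langle S_k(w),\sum_{0\le i<k}\Phi_{t^{-i}w}\circ f^i\Bigr\rangle
=\sum_{0\le i<k}\|\Psi_{t^{-i}w}\|_2^2+O(1).
\]
The right side grows linearly, because $t^{-i}w$ returns close to $w$ with
positive frequency. The second factor on the left has norm $O(\sqrt k)$. So
$\|w\|>0$.

Thus $G$ preserves a norm on $V^0$, and acts semisimply there. Every
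eigenspace of $t$ in $V^{\nt}\otimes\overline\Q$ is Galois conjugate to one
with eigenvalue of modulus one, and the lemma follows.
\end{proof}

The change of structure in the next lemma is a change of shape in the sense
of Clark and Sadun (\cite{cs}).

\begin{lemma}\label{linear}
Suppose that $m$ has a $G$-equivariant right inverse $s\colon E^*\to V_\R$.
Then $X$ has a flat structure with the same $A$, in which $G$ is affine and
the constant forms have the classes $s(E^*)$.
\end{lemma}
\begin{proof}
We have $s(E^*)\subset V^+$. Define an $E$-valued cocycle $b$ by
$\xi(b(x,v))=c_{s\xi}(x,v)$. Then $g^*b=L_gb$ and $b(x,v)=v+o(|v|)$. If
$b(x,v)=0$, then $b(f^kx,A^kv)=0$ for all $k$, so $v=0$. Therefore
$b(x,\cdot)$ is injective and proper. By invariance of domain it is a
homeomorphism of $E$.

Define a new action by letting the vector $b(x,v)$ move $x$ to $x+v$. Each
$g$ is affine for it, with linear part $L_g$. For bounded $v$, $b(\cdot,v)$
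is constant on small local stable sets, which gives Axiom 3. The transition
constants of the new charts are those of the local primitives of the
$D_{s\xi}$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{spec}
Let $G$ be affine and $\rho\ge1$. Let $W\subset V_\R$ be the part on which
the eigenvalues of $t$ have modulus $\rho$, and suppose $m(W)=0$. After a
reduction, $W$ is the sum of the spaces $W\cap(V_\chi)_\R$. For $w$ in such
a space, $D_w(x)$ is invariant under translation by the annihilator of
$E^*\cap(V_\chi)_\R$.
\end{proposition}
\begin{proof}
With respect to $\mu$, $D_w$ is a stationary random distribution on $E$. It
is closed and has mean zero, and $E$ acts ergodically. So the spectral
theorem gives
\begin{equation}\label{rep}
D_w(x)(v)=\int_{E^*\setminus0}e^{i\xi(v)}\,\xi\,dz_w(\xi)
\end{equation}
in the sense of distributions, where $z_w$ is an orthogonal measure with
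values in $L^2(\mu)$. Then $\tau_w(B)=\|z_w(B)\|^2$ is a Radon measure on
$E^*\setminus0$, and $\tau_{gw}=(L_g^T)_*\tau_w$. In Steps 1 and 3 we write
$A$ and $L$ for the actions of $f$ and $g$ on $E^*$.

\subsubsection*{Step 1} Locate the supports of the $\tau_w$.

Fix $g$. For $r\in\R$, let $C_r(g)$ be the space of $\xi$ such that
$\{A^{-\lfloor rk\rfloor}L^k\xi\mid k\in\Z\}$ is bounded. The joint
eigenvalues $(\alpha,\beta)$ of $(A,L)$ on it satisfy $|\beta|=|\alpha|^r$,
so these spaces are independent. Let $N$ be the complement of their union.
We claim that $\tau_w(N)=0$ for all $w$.

The $w\in W_{\mathbb C}$ with this property form an invariant subspace. If
it is proper, take a joint eigenvector $w$ of $t$ and $g$ modulo this
subspace. Then $\tau=\tau_w|_N\ne0$ satisfies $\tau(AB)=\rho^{-2}\tau(B)$
and $\tau(LB)=\kappa\tau(B)$ for some $\kappa>0$.

Take a relatively compact fundamental domain for $A$ in $E^*\setminus0$. It
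has finite measure, and $L$ induces a map $T$ on it, with
$T^k\xi=A^{-j_k(\xi)}L^k\xi$. The Jacobian of $T^k$ is
$J_k=\kappa^k\rho^{2j_k}$. Let $E_\xi$ be the space generated by $\xi$ under
$A$ and $L$. A joint complex eigenfunctional on $E_\xi$ is nonzero at $\xi$
and bounded on the $T^k\xi$. Hence $j_k+j_{-k}$ is bounded below. As
$\rho\ge1$, the products $J_kJ_{-k}$ stay away from zero, so
$\sum_{k\in\Z}J_k(\xi)=\infty$. Thus wandering sets are null, and almost
every $\xi$ is recurrent.

For such $\xi$, there are $k\to\infty$ along which $A^{-j_k}L^k$ tends to
the identity on $E_\xi$. Comparing eigenvalues gives an $r$ with
$j_k-rk\to0$ and $|\beta|=|\alpha|^r$ for all joint eigenvalues. Comparing
unipotent parts gives $\log L_u=r\log A_u$ on $E_\xi$. So $\xi\in C_r(g)$,
and this contradiction proves the claim.

Partition the union of the supports of the $\tau_w$, putting two points in
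one class if they lie in the same $C_r(g)$ for every $g$. The projections
onto the $C_r(g)$ send each of these points to itself or to $0$. So the
spans $U_1,\dots,U_l$ of the classes are independent. They are permuted by
$G$, and after a reduction each is invariant. By \eqref{rep},
\[
D_w=\textstyle\sum_iD_w^i,
\]
where $D^i_w(x)$ has values in $U_i$ and is invariant under $U_i^\perp$.
This holds for almost every $x$, and so by continuity for all $x$. We regard
$D_w^i(x)$ as a form on $E_i=E/U_i^\perp$.

\subsubsection*{Step 2} The image $\Gamma$ of $G$ in $GL(E_i)$ is discrete.

The group $G$ acts on the finite-dimensional space
$\mathcal D_i=\{D^i_w\mid w\in W\}$. By minimality, each evaluation
$D\mapsto D(x)$ is injective on it. Let $\Theta$ lie in the identity
component of $\overline\Gamma$, and let $x$ be periodic. The stabilizer of
$x$ has finite index, so it contains elements $g_k$ with
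$L_{g_k}\to\Theta$ on $E_i$. For $D\in\mathcal D_i$,
\[
(g_k^*D)(p)\to\Theta^*(D(p)),\qquad (g_k^*D)(x)\to\Theta^*(D(x)).
\]
By the first limit, $g_k^*D$ tends to some $D'\in\mathcal D_i$ which does
not depend on $x$. By the second, $D'(x)=\Theta^*(D(x))$ for periodic $x$,
and hence for all $x$.

Comparing this identity at $x$ and at $x+u$ shows that $D(x)$ is invariant
under translation by $(\Theta-1)u$, for every $u$. The spectral supports of
the elements of $\mathcal D_i$ span $U_i$. So $\Theta=1$.

\subsubsection*{Step 3} Conclude.

By Steps 1 and 2, each $g$ satisfies $L^a=A^b$ on $U_i$ for some integers
$a>0$ and $b$. Taking determinants shows that $b/a$ is a homomorphism on
$\Gamma$. Fix an eigenvalue $\alpha$ of $A$ on $U_i$. A corresponding
eigenvalue of $L$ has degree at most $\dim V$, and its logarithmic height is
$|b/a|$ times that of $\alpha$. By Northcott's theorem the homomorphism has
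discrete image. Its kernel consists of matrices of finite order with
eigenvalues of bounded degree. So the kernel has bounded exponent, and is
finite by Burnside's theorem.

Hence, on a finite index subgroup containing $f$, we have $L=A^{\chi_i(g)}$
on $U_i$, for homomorphisms $\chi_i$ to $\Z$. The element $gf^{-\chi_i(g)}$
fixes $p$ and acts trivially on $E_i$. So it fixes $D(p)$, and therefore
$D$, for all $D\in\mathcal D_i$. Now $W$ embeds equivariantly in
$\bigoplus_i\mathcal D_i$, and summands with different $\chi_i$ have no
joint eigenvalue in common. This gives the decomposition of $W$. If
$w\in(V_\chi)_\R$ and $D_w^i\ne0$, then $\chi_i=\chi$, so
$U_i\subset(V_\chi)_\R$. This gives the last assertion.
\end{proof}

\section{Canonical SFT covers}

\begin{proposition}\label{build}
If $G$ is affine and $V$ is tame, then after a reduction $G$ lifts to an SFT
cover of $X$.
\end{proposition}
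\begin{proof}
Make the reductions of Lemma \ref{tame}, and of Proposition \ref{spec} for
$W=V^0$. Then $V$ is a sum of finitely many \emph{pieces}, each a space
$V_\chi$ or an invariant line. For each piece we construct an SFT $\Omega$
and a closed $f\times\sigma$-invariant set $Z\subset X\times\Omega$ with the
following properties.
\begin{enumerate}
\item[(a)] $Z$ projects onto $X$ and contains the brackets of its close
points.
\item[(b)] For $g\in G$ there is $\tilde g\in\Aut(\Omega)$ with
$(g\times\tilde g)Z=Z$.
\item[(c)] If $(x,\omega),(x+v,\omega)\in Z$ and $v$ is small, then every
cocycle representing a class of the piece is bounded on
$\{(f^jx,A^jv)\mid j\ge0\}$.
\end{enumerate}
This suffices. By (a) and (b), the fibered product $\Sigma$ of the sets $Z$
over $X$ is a Smale space covering $X$, and $G$ lifts to it. Its local
stable sets are totally disconnected. If (c) applies to every piece, then
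$A^jv$ is bounded because $E^*\subset V_\R$, and so $v=0$. Thus the local
unstable sets of $\Sigma$ embed in the product of the shifts $\Omega$.
Hence $\Sigma$ is an SFT.

\subsubsection*{Step 1} Treat the lines.

On a line, $t$ is an integer $k\ge2$, and the integral classes form a copy
of $\Z[1/k]$. Lemma \ref{real} gives a map $h$ to the solenoid $Y$ of
$z\mapsto z^k$. By Yi's theorem with $\mathcal O=\{0\}$, the action of $G$
on $Y$ lifts to an SFT cover $\pi\colon\Omega\to Y$. Take
$Z=\{(x,\omega)\mid hx=\pi\omega\}$. Then (a) and (b) are clear. In (c), for
$F=\xi\circ h$ we have $c_F(f^jx,A^jv)=k^jc_F(x,v)=0$.

\subsubsection*{Step 2} Find invariant maps for $V_\chi$.

Put $G'=\ker\chi$, and let $E'\subset E$ be the annihilator of
$E^*\cap(V_\chi)_\R$. Then $G'$ acts trivially on $E/E'$. By Lemma
\ref{tame}, $E'$ is a sum of subspaces, each contracted by some element of
$G'$. So every continuous $G'$-invariant function is $E'$-invariant.

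Let $\xi=\xi^++\xi^0+\xi^-$ be an integral class in $V_\chi$, and let
$\int\psi=1$. By Proposition \ref{spec}, $D_{\xi^0}*\psi$ depends only on
the image of the measure $\psi\,dv$ in $E/E'$. So this form is
$G'$-invariant. Adding $c_{\xi^+}$ to its integral gives a $G'$-invariant
cocycle representing $\xi$. This is the cocycle of a map $X\to\T$ of class
$\xi$. That map is $G'$-invariant on the leaf through $p$, and so
everywhere.

Do this for a basis of a full lattice of integral classes in $V_\chi$ which
$t$ maps into itself. We get a $G'$-invariant $F\colon X\to\T^d$ with
\[
F\circ f=BF+\phi\pmod{\Z^d},
\]
where $B$ is an integer matrix and $\phi\colon X\to\R^d$ is continuous. As
$X$ is connected and $G'$ fixes $p$, the map $\phi$ is also $G'$-invariant.

Let $\epsilon$ and $v$ be small. We claim:
\begin{enumerate}
\item[$(*)$] If the values of $(F,\phi)$ at $f^jx$ and $f^j(x+v)$ are
$\epsilon$-close for all $j\ge0$, then $c_j=c_F(f^jx,A^jv)$ is bounded and
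$v\in E'$.
\end{enumerate}
Indeed, $c_0$ is small, each $c_j$ is within $\epsilon$ of $\Z^d$, and
$|c_{j+1}-Bc_j|\le\epsilon$. By induction $|c_j|\le\epsilon$. So $A^jv$ is
bounded modulo $E'$, and $v\in E'$.

\subsubsection*{Step 3} Construct $Z$ for $V_\chi$.

Write $x\sim y$ if no continuous $G'$-invariant function separates $x$ and
$y$. This relation is closed and $f$-invariant. Translates of such functions
are again $G'$-invariant, by the first paragraph of Step 2. So $x\sim y$
implies $x+u\sim y+u'$ whenever $u-u'\in E'$.

Let $x\sim y$ and $x'\sim y'$, with $x'$ near $x$ and $y'$ near $y$. Write
$[x,x']=x'+u$ and $[y,y']=y'+u'$. The forward orbits of these points stay
near those of $x$ and $y$. Also $x\sim y$ and $x'+u\sim y'+u$. So $(F,\phi)$
takes close values along the forward orbits of $y'+u$ and $y'+u'$. By $(*)$,
$u-u'\in E'$. Hence $[x,x']\sim[y,y']$.

Now let $\pi\colon\Omega\to X$ be any SFT cover, and put
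$Z=\{(x,\omega)\mid x\sim\pi\omega\}$. We have just proved (a). Property (b)
holds with $\tilde g=\sigma^{\chi(g)}$, and (c) follows from $(*)$.
\end{proof}

\begin{theorem}\label{main}
Let $(X,f)$ be a flat $n$-solenoid such that $q_A$ has no repeated root on
the unit circle. The following are equivalent.
\begin{enumerate}
\item[(1)] $X$ has a canonical SFT cover.
\item[(2)] There are a finite union $\mathcal O$ of periodic orbits and an
SFT cover of $X$ to which every automorphism preserving $\mathcal O$ lifts.
\item[(3)] $V^{\ex}$ is tame under $\Aut(X)$.
\end{enumerate}
In particular, $X$ has a canonical SFT cover if no eigenvalue of $A$ is
exceptional.
\end{theorem}
\begin{proof}
The stabilizer of $\mathcal O$ has finite index, so (1) and (2) are
equivalent by Proposition \ref{cover}. They imply (3) by Proposition
\ref{hyp}.

Assume (3). By Proposition \ref{hyp}, $V^{\ex}\oplus V^{\hy}$ is tame. Let
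$V_i$ be a primary component as in Lemma \ref{tame}. On the summand
$m((V_i)_\R)$ of $E^*$, follow the inclusion $E^*\subset V_\R$ by the
projection to $(V_i)_\R$. This is a right inverse of $m$ which commutes with
$t$, and hence with $G$. On $m(V^{\nt}_\R)$ there is an equivariant right
inverse by Lemma \ref{norm}. So by Lemma \ref{linear} we may assume that $G$
is affine.

By Proposition \ref{spec}, the real span of $\sum_\chi V_\chi$ contains
$V^0$. Being rational, this sum contains $V^{\nt}$. So $V$ is tame, and
Propositions \ref{build} and \ref{cover} give (1).
\end{proof}

\begin{remark}
The hypothesis on $q_A$ is used only in Lemma \ref{norm}. It is not needed
for the implications from (1) or (2), nor when the automorphisms are known
to be affine.
\end{remark}

For a similarity the obstruction is smaller. Put $Q(X)=E^*\cap H^1(X;\Q)$, a
rational vector space of dimension at most $n$.

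\begin{theorem}\label{sim}
If $A$ is a similarity, then $X$ has a canonical SFT cover if and only if
$Q(X)$ is tame under $\Aut(X)$. In particular it has one if
$\dim Q(X)\le1$.
\end{theorem}
\begin{proof}
Let $\lambda$ be the ratio of $A$. Now $q_A$ is squarefree, so $t$ is
semisimple on $V$. We begin with the rescaling argument of \cite{kw}. If
$w\in\ker m$ belongs to eigenvalues of modulus $\rho\ge\lambda$, then by
\eqref{mean}
\[
c_w(x,v)=c_{t^{-k}w}(f^kx,A^kv)=\rho^{-k}o(\lambda^k)\to0,
\]
so $w=0$. Thus $\lambda$ is the largest modulus of an eigenvalue on $V$, and
the corresponding part of $V_\R$ is $E^*$. So $E^*$ is $G$-invariant. Since
$c_\xi$ is linear for $\xi\in E^*$, $G$ is affine. Moreover $Q(X)$ is the
sum of the primary components all of whose eigenvalues have modulus
$\lambda$. It is a summand of $V^{\ex}$.

Every other component of $V^{\ex}$ has an eigenvalue of modulus in
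$(1,\lambda)$. For type (I) this is clear. For type (II) we use Smyth's
theorem (\cite{sm}) that distinct conjugates of a Pisot number with equal
modulus are complex conjugates. If all expanding conjugates had modulus
$\lambda$, the Pisot unit would be quadratic or complex cubic, and the unit
rank would be one.

By Proposition \ref{spec}, these other components are spanned by cyclic
vectors. So $V^{\ex}$ is tame if and only if $Q(X)$ is, and Theorem
\ref{main} applies.
\end{proof}

\begin{examples}
(1) For an oriented $1$-solenoid, $\dim Q(X)\le1$. The automorphisms of a
nonorientable $1$-solenoid lift to its orientation double cover, so
Proposition \ref{cover} applies to it. Thus all $1$-solenoids have canonical
covers. We used Yi's theorem only for the maps $z\mapsto z^k$.

(2) If $A=\lambda I$ with $\lambda$ irrational, then $Q(X)=0$. So $X$ has a
canonical cover, in any dimension.

(3) Let $X$ be the solenoid of $kI$ on $\T^n$, with $k,n\ge2$. Then
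$GL_n(\Z)$ acts on $X$, and $Q(X)=\Q^n$ is not tame. So the answer to Yi's
question is negative in every dimension $n\ge2$ if no condition is imposed,
and irrationality is needed in (2).

(4) For the solenoid of multiplication by $\alpha=2+i$ or $3+i$ on
$\mathbb C/\Z[i]$, the automorphisms act on $Q(X)=\Q(i)$ as the units of
$\Z[i][1/\alpha]$. For $2+i$ this group is $\langle i,2+i\rangle$, and a
canonical cover exists. For $3+i$ it is $\langle i,1+i,2-i\rangle$. Then no
nonzero vector is cyclic and no line has finite orbit, so there is no
canonical cover.

(5) Type (II) also gives an obstruction. Let $B\in SL_3(\Z)$ be irreducible
with real eigenvalues, exactly one of them contracting. Doubling the
unstable leaf of $0$ in $\T^3$ gives the derived-from-Anosov attractor, a
flat $2$-solenoid. The centralizer of $B$ has rank two and acts on it. The
subspace $H^1(\T^3;\Q)\subset V^{\ex}$ is not tame under this group. So there
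is no canonical cover, although $Q(X)=0$. Thus Theorem \ref{sim} needs the
hypothesis that $A$ is a similarity.
\end{examples}

\end{document}
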